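\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Embeddings transverse to a contact structure]{A direct proof of the $h$-principle for embeddings transverse to a contact structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardona and Presas proved a full $h$-principle for embeddings transverse to a contact structure, assuming either an overtwisted complement or a smallness condition on the formal derivative. We give a direct proof built on two explicit formulas. The overtwisted case quotes no $h$-principle other than that of Borman, Eliashberg and Murphy. The small case quotes none, and the argument applies to every formal transverse embedding of codimension at least three.
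\end{abstract}

\maketitle

\section{Introduction}

Transversality to a contact structure is one of the classical flexible conditions. Gromov showed that transverse immersions of positive codimension satisfy all forms of the $h$-principle \cite{G}, \cite[Theorem 14.2.2]{EM}. Embeddings behave differently: by Bennequin's inequality \cite{Ben}, some formal transverse knots in the standard three-sphere have no genuine representative. Cardona and Presas \cite[Theorem 1.1]{CP} found two hypotheses under which flexibility returns. One is that the complement of the embedding is overtwisted. The other is that the formal embedding is \emph{small} \cite[Definition 4.4]{CP}: it has codimension at least three, and its formal tangent space meets the contact structure in a proper subbundle of a proper symplectic subbundle.

This note gives a simpler proof of their theorem. From the definition of smallness we use only the bound on the codimension.

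\begin{theorem}\label{thm:main}
Let $(M,\xi=\ker\alpha)$ be a contact manifold. A formal transverse embedding of a manifold $N$ into $M$ is homotopic, through formal transverse embeddings, to a genuine one provided that
\begin{itemize}
\item its complement is overtwisted, or
\item its codimension is at least three (for instance, it is small).
\end{itemize}
This holds with parameters, relative to the parameter and relative to the domain. In the second case the isotopy can be taken arbitrarily $C^0$-small.
\end{theorem}

The manifolds may be open or closed; the precise statements are Theorems \ref{thm:OT} and \ref{thm:three}. The example of knots shows that three cannot be replaced by two. For curves, the second item is due to Mart\'inez-Aguinaga and del Pino \cite[Theorem 1.8]{MdP}, who treat bracket-generating distributions. For $\dim N>1$, the removal of smallness is new as far as we know.

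The proof in \cite{CP} constructs a contact germ transverse to $N$ by applying McDuff's $h$-principle for even contact structures \cite{McD} on auxiliary hypersurfaces, contactizing, and patching. The germ is then realized in $M$ by an $h$-principle for isocontact embeddings, which in the small case is Gromov's. We need neither McDuff's theorem nor Gromov's, and no splitting of $\xi$ is carried along the homotopy. We first confine the problem to disjoint pieces, each lying in one chart. A piece is then removed by one of two observations.
\begin{itemize}
\item A one-form without a $dz$ term does not detect the slope of a wiggle in the $z$-direction. So the usual construction of a contact germ by holonomic approximation preserves transversality, as long as one wiggles along the hyperplane field. In the overtwisted case, \cite{BEM} and Gray's theorem do the rest.
\item Winding $N$ with radius $r$ and frequency $\lambda$ in a normal symplectic plane of $\xi$ adds $\lambda r^2dx_1$ to the induced one-form, up to an error independent of $\lambda$. For large $\lambda$ this forces transversality. In codimension at least three there is room to make such a plane normal to $N$.
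\end{itemize}

Several of the ideas are borrowed. In the overtwisted case, the plan of first building a transverse germ is that of \cite{CP}, where Remark 4.3 predicts that holonomic approximation should produce it. Wiggling along the distribution appears in the proof of Gromov's theorem on transverse immersions \cite[Section 14.2]{EM}, and the passage from a germ to an isotopy follows \cite[Corollary 1.4]{BEM}. In the second case, the winding is Nash's twist \cite{N}, and making a plane field normal is an instance of the compression theorem of Rourke and Sanderson \cite{RS}.

Section \ref{s:prel} fixes the conventions and states the tools. Section \ref{s:loc} cuts the problem into pieces, and Section \ref{s:trans} proves Theorem \ref{thm:main}. The two appendices prove the approximation lemmas from scratch.

\section{Preliminaries}\label{s:prel}

\subsection{Families of formal embeddings}

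As usual for an open relation, it is enough to consider smooth families over a manifold $K$ of parameters. We write $\bN=K\times N$ and $\bM=K\times M$. All maps commute with the projections to $K$, and tangent bundles, forms and differentials are taken along the fibers. A family of embeddings is an embedding $e\colon\bN\to\bM$.

No manifold is assumed compact, and boundaries are handled by attaching thin open collars. We delete the closed set $\overline{e(\bN)}\setminus e(\bN)$ from $\bM$, so that $e$ is proper. Nothing is deleted when $N$ is closed. We assume $\dim N<\dim M=2n+1$, since in codimension zero every monomorphism is transverse.

\begin{defi}
A \emph{formal embedding} is an embedding $e$ together with monomorphisms $F_t\colon TN\to TM$, $t\in[0,1]$, that cover $e$ and start at $F_0=de$. It is a \emph{formal transverse embedding} if $\alpha\circ F_1$ vanishes nowhere. It is \emph{genuine} at the points where $F_t$ does not depend on $t$. Its \emph{support} is the closure of the set of all other points of $\bN$.
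\end{defi}

\begin{defi}
The complement of $e$ is \emph{overtwisted} if $\bM\setminus e(\bN)$ contains a locally finite disjoint union $\Delta$ of $K$-families of overtwisted disks, and every component of every fiber of $\bM\setminus e(\bN)$ contains one of the disks. The disks may be fixed or may move with the parameter.
\end{defi}

We use three elementary facts.
\begin{enumerate}
\item[(F1)] There are automorphisms $G_t$ of $e^*TM$ with $G_tF_0=F_t$, equal to the identity for $t=0$ and off the support. Indeed, solve $\dot G_t=\dot F_tF_t^+G_t$, where $F_t^+$ is a left inverse of $F_t$.
\item[(F2)] Suppose that all the $F_t$ are transverse to $\xi$ on an open set, and let $\chi$ be a cutoff function supported there. Then $F_{(1-s\chi)t}$, $s\in[0,1]$, is a homotopy of formal transverse embeddings. It ends at one that is genuine where $\chi=1$, and it changes nothing at genuine points.
\item[(F3)] Let $W\subset\bN$ be open. A sufficiently $C^0$-small isotopy of $e|_W$, supported in a given compact set, does not run into the rest of $e(\bN)$. It therefore extends to an ambient isotopy supported near its track. A locally finite sequence of such isotopies, each small enough, concatenates to an ambient isotopy, because $e$ is proper.
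\end{enumerate}

\subsection{Flexibility near a graph}

Use coordinates $(p,y,z)\in\R^m\times\R^{d-1}\times\R$, where $p$ is the parameter. A \emph{graph} is a set $\{(p,y)\in Y,\ z=\varphi(p,y)\}$ with $Y$ compact and $\varphi$ smooth on $\R^m\times\R^{d-1}$. Two graphs are \emph{close} if they have the same $Y$ and $C^0$-close functions.

The first lemma is the holonomic approximation theorem of Eliashberg and Mishachev \cite[Chapter 3]{EM} in order one. The second is a variant of Gromov's theorem on directed embeddings \cite[2.4.5]{G}, \cite[Section 4.4]{EM}, \cite{RS}, in which the monomorphism is approximated and not only its image. They are proved in Appendices \ref{a:hol} and \ref{a:dir}.

\begin{lemma}\label{lem:hol}
Let $Z$ be a graph and $\ell$ a compactly supported one-form, possibly vector valued. There are an arbitrarily $C^0$-small function $g$ with $\supp g\subset\supp\ell$ and a graph $Z'$ arbitrarily close to $Z$, such that $dg$ is arbitrarily close to $\ell$ at the points of $Z'$.
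\end{lemma}

\begin{lemma}\label{lem:dir}
Let $W\subset\R^m\times\R^d$ be open and contractible, and let $Z\subset W$ be a graph. Every formal embedding $(f,F_t)$ of $W$ into $\R^m\times\R^q$, with $q>d$, is homotopic to one that is genuine near a graph $Z'$ arbitrarily close to $Z$. The homotopy changes $f$ and $F_1$ arbitrarily little in $C^0$. It is stationary off the support of $(f,F_t)$ and off any prescribed neighborhood of $Z$.
\end{lemma}

\subsection{Flexibility of overtwisted contact structures}

A formal contact structure is given by a one-form $\beta$ and a two-form $\omega$ with $\beta\wedge\omega^n\neq0$. The following is \cite[Theorem 1.6]{BEM} for the foliation of a product by its fibers.

\begin{theorem}[Borman--Eliashberg--Murphy]\label{thm:BEM}
Let $P$ be a compact manifold, $U\subset P\times M$ an open set, and $\eta$ a fiberwise formal contact structure on $P\times M$. Assume that $\eta$ is genuine near the complement of $U$, and near a finite disjoint union $\Delta\subset U$ of $P$-families of overtwisted disks. Assume also that every component of every fiber of $U$ contains one of the disks. Then, among fiberwise structures that agree with $\eta$ near $\Delta$ and near the complement of $U$, the inclusion of the contact structures into the formal ones is a weak homotopy equivalence.
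\end{theorem}

\section{Formal embeddings supported in disjoint pieces}\label{s:loc}

A \emph{box} is the interior of a product $P\times D\subset K\times N$ of closed coordinate balls, such that $e$ sends $P\times D$ into a single Darboux chart. The next proposition plays the role of the customary reduction to top-dimensional cells.

\begin{prop}\label{prop:loc}
Let $(e,F_t)$ be a formal transverse embedding. Suppose given a collection of boxes containing arbitrarily small neighborhoods of every point. Then the collection contains a locally finite sequence $W_i$ with the following property. After a homotopy that is stationary off the support and changes $e$ and $F_1$ arbitrarily little in $C^0$, the support is a disjoint union of compact sets $S_i\subset W_i$.
\end{prop}

\begin{proof}
Take a point, a box $W$ around it, and coordinates $(p,y,z)$ centered at the point. Put
\[
\varphi=\delta-|p|^2-|y|^2,\qquad Y=\{\varphi\geq-\delta\},
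\]
with $\delta>0$ so small that $Y\times[-2\delta,2\delta]\subset W$. For any functions $\varphi_\pm$ with $|\varphi_\pm\mp\varphi|<\delta/2$, consider the lens
\[
B=\{(p,y)\in Y,\ \varphi_-\leq z\leq\varphi_+\}.
\]
It is compact and contains the \emph{core} $\{|z|<\varphi-\delta/2\}$. Since $\varphi_+<\varphi_-$ on $\partial Y$, its frontier lies in the graphs of $\varphi_\pm$.

Choose a locally finite sequence of boxes $W_i$ whose cores cover the support. For each $i$ in turn, apply Lemma \ref{lem:dir} to the graph of $\varphi$ and then to the graph of $-\varphi$, using (F3). The support never grows, so the final support $\Sigma$ misses the frontier of every resulting lens $B_i$. Hence $\Sigma\cap B_i$ is compact and open in $\Sigma$, and we take $S_i=(\Sigma\cap B_i)\setminus\bigcup_{j<i}B_j$.
\end{proof}

\section{Making the embedding transverse}\label{s:trans}

Throughout this section, $(e,F_t)$ is a family of formal transverse embeddings that is genuine on a closed set $A\subset\bN$. Taking $A=(K\times N_0)\cup(K_0\times N)$ gives the versions relative to the domain and to the parameter.

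By (F2) we may assume that the support misses $A$. Once Proposition \ref{prop:loc} has been applied, we choose open sets $O_i\supset S_i$ whose closures are pairwise disjoint and lie in $W_i\setminus A$. It then remains to make the embedding genuine on $O_i$ without changing it elsewhere. While working on one piece we drop the index $i$.

\subsection{Embeddings with an overtwisted complement}

\begin{theorem}\label{thm:OT}
If the complement of $e$ is overtwisted, then $(e,F_t)$ is homotopic relative to $A$ to a genuine family, through formal transverse embeddings that avoid $\Delta$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:loc} to the collection of all boxes. By (F3), the complement stays overtwisted with the same disks. Fix a tubular neighborhood of $e(\bN)$, closed in $\bM$ and disjoint from $\Delta$, whose fibers are normal disks of radius $2$. Let $\mathcal T$ be the closed subtube of radius $1$. Consider one piece $S\subset O\subset P\times D$, and work over $P$.

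\smallskip
\textbf{Step 1: An overtwisted region around the piece.}
The complements of $\mathcal T$ and of $e(\bN)$ are fiberwise diffeomorphic, relative to $\Delta$. So every point outside $\mathcal T$ is joined to $\Delta$ by an arc in its fiber that misses $\mathcal T$. Thicken these arcs slightly, also in the parameter directions. Finitely many of the thickened arcs cover the boundary spheres of the normal disks over $\overline O$. Let $U$ be the union of these thickened arcs, thin neighborhoods of the $P$-families of disks that they reach, and the open normal disks over $O$.

The open set $U$ is relatively compact and meets $\mathcal T$ only over $O$. Every component of every fiber of $U\setminus e(\bN)$, and hence of $U$, contains an overtwisted disk.

\smallskip
\textbf{Step 2: A transverse contact germ.}
Take the automorphisms $G_t$ of (F1) over $O$. Extend them to a path of automorphisms of $TM$ that starts at the identity and equals the identity outside $\mathcal T|_S$. The formal contact structures $\eta_t=G_t^*(\alpha,d\alpha)$ join $\xi$ to $\eta_1=(\beta,\omega)$, and $e^*\beta=\alpha\circ F_1$ has no zeros on $O$.

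The normal bundle of $e$ is trivial over the box. Over $O$, transversality allows us to take the first vector of a normal frame in $\ker\beta$. Extend that vector to a local section of $\ker\beta$, and thicken $e(O)$ to a hypersurface along the remaining vectors. Flowing from this hypersurface gives coordinates $(y,z)$ on a neighborhood of $e(O)$ in $\mathcal T|_O$ with
\[
e(O)\subset\{z=0\},\qquad \beta=\sum a_j(y,z)\,dy_j .
\]
Let $\chi$ and $\tilde\chi$ be cutoff functions with compact support in this chart, with $\chi=1$ near $e(S)$ and $\tilde\chi=1$ near $\supp\chi$. Every monomial of a two-form contains some $dy_j$, so we can write
\[
\chi\,(\omega-d\beta)=\sum\ell_j\wedge dy_j,\qquad \supp\ell_j\subset\supp\chi .
\]
Near $e(\bN)$ the left side equals $\omega-d\beta$. Apply Lemma \ref{lem:hol} to $(\ell_j)$ and a large piece of $\{z=0\}$. It gives small functions $g_j$ and $\varphi$ with $dg_j$ close to $\ell_j$ along $\{z=\varphi(y)\}$. Set
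\[
\gamma=\beta+\sum g_j\,dy_j,\qquad \psi_s(y,z)=(y,\,z+s\tilde\chi\varphi),\qquad e'=\psi_1\circ e .
\]
As $\varphi$ is small and independent of $z$, the maps $\psi_s$ form an isotopy supported in $U$. Along $e'(\bN)$ the pair $(\gamma,d\gamma)$ is as close as we wish to $\eta_1$. Let $\theta$ be a cutoff function equal to $1$ near $e'(\bN)$ and supported very near it. Adding the small term $t\theta\,((\gamma,d\gamma)-\eta_1)$ to $\eta_t$ makes $\eta_1$ a genuine contact structure near $e'(\bN)$.

Transversality on $O$ survives both changes. Indeed, $\psi_s$ preserves each $dy_j$, and neither $\beta$ nor $\gamma$ has a $dz$ term. So the pullback of any convex combination of $\beta$ and $\gamma$ by $\psi_s\circ e$ is $C^0$-close to $e^*\beta$, however large $d\varphi$ may be.

\smallskip
\textbf{Step 3: From the germ to an isotopy.}
Theorem \ref{thm:BEM}, applied to $U\setminus e'(\bN)$, deforms $\eta_1$ to a contact structure $\xi_1$ without changing it near $e'(\bN)$. Append this deformation to the path $\eta_t$. The same theorem, applied to $U$, deforms the resulting path with fixed ends to a path of contact structures $\xi_t$ from $\xi$ to $\xi_1$. All of them equal $\xi$ near $\Delta$ and outside the relatively compact set $U$.

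Gray's theorem now gives an isotopy $\phi_s$ with $\phi_s^*\xi=\xi_s$, equal to the identity near $\Delta$ and outside $U$. The embedding $\phi_1\circ e'$ is transverse to $\xi$ on $O$.

\smallskip
\textbf{Step 4: The formal homotopy.}
Consider pairs made of an embedding and a path $H_t$ of cooriented hyperplane fields, with $H_0=\xi$ and with $H_1$ transverse to the embedding on $O$. Steps 2 and 3 join $(e,G_t^{-1}\xi)$ to $(e',\xi_t)$ through such pairs. The pairs
\[
\big(\phi_s\circ e',\ (\phi_s)_*\xi_{s+(1-s)t}\big),\qquad s\in[0,1],
\]
continue to one whose path is constantly $\xi$. Denote the whole homotopy by $(e^s,H^s_t)$.

By homotopy lifting, $G_t^0=G_t$ extends to automorphisms $G^s_t$ of $(e^s)^*TM$ that send $H^s_t$ to $\xi$ and equal the identity for $t=0$ and off $O$. Near $\overline O$, the pairs $(e^s,G_t^s\circ de^s)$ form a homotopy of formal transverse embeddings that starts at $(e,F_t)$ and is stationary off $O$. For $s=1$, every $G^1_t$ preserves $\xi$, so every $G_t^1\circ de^1$ is transverse. By (F2), the piece disappears.

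\smallskip
\textbf{Step 5: The other pieces.}
For parameters near $\partial P$ the set $U$ misses $\mathcal T$. There we can slow $\phi_s$ down to the identity without affecting $e^s$. Thus $e^s$ is induced by an isotopy of $\bM$ that fixes a neighborhood of $\Delta$ and the complement of $U$.

Choose all the sets $U_i$ at the outset and treat the pieces in turn, transporting $\mathcal T$ and the $U_i$ by each isotopy. The $i$-th isotopy moves $\mathcal T$ only over $O_i$. So even if there are infinitely many pieces, the composed isotopies are locally eventually constant on the interior of $\mathcal T$. Their limit there is an injective local diffeomorphism, and hence restricts to an embedding of $\bN$.
\end{proof}

\subsection{Embeddings of codimension at least three}

\begin{theorem}\label{thm:three}
If $\dim M-\dim N\geq3$, then $(e,F_t)$ is homotopic relative to $A$ to a genuine family, through formal transverse embeddings that stay arbitrarily $C^0$-close to $e$.
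\end{theorem}

We use Darboux coordinates $(w,h)\in\CC^n\times\R$ with $\alpha=dh+\Imag\sum\bar w_j\,dw_j$. For $\zeta\in\CC$ put
\[
\Phi(w,h,\zeta)=\big(w_1+\zeta,\,w_2,\dots,w_n,\ h-\Imag(\bar w_1\zeta)\big).
\]
A direct computation gives
\begin{equation}\label{eq:Phi}
\Phi^*\alpha=\alpha+2\Imag(\bar\zeta\,dw_1)+\Imag(\bar\zeta\,d\zeta).
\end{equation}
Let $C\subset\xi$ be the plane field spanned by the $\zeta$-derivatives of $\Phi$ at $\zeta=0$. At the origin it is the $w_1$-plane.

\begin{proof}[Proof of Theorem \ref{thm:three}]
\textbf{Step 1: Choice of the boxes.}
At a given point of $\bN$, the space $\im F_1\cap\xi$ has codimension at least three in $\xi$. A generic two-plane in $\xi$ is symplectic and meets it trivially. Center a Darboux chart at the image of the point. Linear symplectic maps of $\CC^n$ preserve $\alpha$, so we may take this plane to be $C$.

At least one dimension is left over. Hence there are a constant vector $u\in\R^{2n+1}$ and coordinates $x$ on $N$ such that, with $\partial_1=\partial/\partial x_1$,
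\begin{equation}\label{eq:box}
\alpha(F_1\partial_1)>0\qquad\text{and}\qquad \im F_1+\R u+C\ \text{ is a direct sum}
\end{equation}
on the closure of every small enough box around the point. Apply Proposition \ref{prop:loc} to these boxes. The conditions \eqref{eq:box} are $C^0$-open in $(e,F_1)$, so they persist. Consider one piece $S\subset O\subset W$. We omit the parameter from the notation.

\smallskip
\textbf{Step 2: Making $C$ normal.}
We arrange that $\im F_t\cap C=0$ on $O$ for all $t$, keeping $\alpha(F_1\partial_1)>0$. With $G_t$ as in (F1), the vector field $u_t=G_tG_1^{-1}u$ is nowhere in $\im F_t$. For small $\delta$, the formulas
\[
f(x,z)=e(x)+z\,u_0(x),\qquad \hat F_t(X+c\,\partial_z)=F_tX+z\,du_0(X)+c\,u_t
\]
therefore define a formal embedding of $W\times(-\delta,\delta)$. It has positive codimension and is genuine over $O\setminus S$. By \eqref{eq:box}, $\im\hat F_1\cap C=0$.

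Apply Lemma \ref{lem:dir} to the graph $S\times\{0\}$, inside a compact neighborhood contained in $O\times(-\delta,\delta)$. We obtain a homotopy $(f^s,\hat F^s_t)$ and a small function $\varphi$, which we cut off away from $S$ so that it has compact support in $O$. Then $\hat F^1_t$ is independent of $t$ at $(x,\varphi(x))$ for every $x\in O$. Define
\[
e^s(x)=f^s(x,s\varphi(x)),\qquad F^s_tX=\hat F^s_t\big(X+(1-t)\,s\,d\varphi(X)\,\partial_z\big),
\]
where $\hat F_t^s$ is evaluated at $(x,s\varphi(x))$.

This is a homotopy of formal embeddings that starts at $(e,F_t)$ and is compactly supported in $O$. The term $d\varphi$ drops out at $t=1$, so $e^s$ and $F_1^s$ stay $C^0$-close to $e$ and $F_1$. On $O$ we have $\im F^1_t\subset\im\hat F^1_1$ for all $t$. The latter space is close to $\im\hat F_1$, so it meets $C$ trivially. Rename the result $(e,F_t)$, and let $S$ now denote the compact part of its support that lies in $O$.

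\smallskip
\textbf{Step 3: The twist.}
Let $\rho\colon O\to[0,1]$ have compact support and equal $1$ on $S$. For a function $\zeta\colon O\to\CC$ supported in $\supp\rho$ with $|\zeta|\leq r$, put
\[
e^\zeta=\Phi(e,\zeta),\qquad F^\zeta_t=d\Phi\circ(F_t,d\zeta).
\]
By Step 2, if $r$ is small then $(x,\zeta)\mapsto\Phi(e(x),\zeta)$ is an embedding near $\supp\rho\times\{|\zeta|\leq r\}$, and all the maps $d\Phi\circ(F_t\oplus\mathrm{id})$ are injective there. So $(e^\zeta,F_t^\zeta)$ is a formal embedding, whatever the size of $d\zeta$. By \eqref{eq:Phi},
\begin{equation}\label{eq:twist}
\alpha(F_t^\zeta\partial_1)=\Big[\alpha(F_t\partial_1)+2\Imag\big(\bar\zeta\,dw_1(F_t\partial_1)\big)\Big]+\Imag(\bar\zeta\,\partial_1\zeta).
\end{equation}
Fix $r>0$ so small that the bracket is positive for $t=1$.

Move $\zeta$ linearly from $0$ to $r\rho$, and then through the functions
\[
\zeta=r\rho\exp(i\lambda x_1),\qquad 0\leq\lambda\leq\Lambda .
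\]
The last term of \eqref{eq:twist} is zero during the first stage and equals $\lambda r^2\rho^2\geq0$ during the second. We thus have a homotopy of formal transverse embeddings.

At its end, \eqref{eq:twist} is positive on $O$ for every $t$ if $\Lambda$ is large. On $S$ this holds because the bracket is bounded independently of $\Lambda$, while the last term is $\Lambda r^2$. Off $S$ it holds because $F_t=F_1$. By (F2), the piece disappears.

Every isotopy used was arbitrarily $C^0$-small and compactly supported in $O$. By (F3), we can treat all the pieces in turn.
\end{proof}

Theorems \ref{thm:OT} and \ref{thm:three} together prove Theorem \ref{thm:main}.

\appendix

\section{Holonomic approximation by a formula}\label{a:hol}

Massot and Theilli\`ere \cite{MT} derive first order holonomic approximation from convex integration. The formula below is a close relative of the one in their mountain path example.

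\begin{proof}[Proof of Lemma \ref{lem:hol}]
Let $Z$ be the graph of $\varphi$, and write $\ell=a\,d(z-\varphi)+\sum b_j\,dy_j$. An estimate obtained along one graph persists along all sufficiently close graphs. We may therefore treat the summands one after another and add the resulting functions.

For the first summand, keep the graph and take $g=a\lambda^{-1}\sin(\lambda(z-\varphi))$ with $\lambda$ large. For a summand $b\,dy_j$, let $\varphi$ define the current graph, fix a small $\delta>0$, and put
\[
\varphi'=\varphi+\delta\sin\lambda y_j,\qquad g=\frac b\lambda\,\cos\lambda y_j\,\Big(\sin\lambda y_j-\frac2\delta(z-\varphi)\Big).
\]
As $\lambda\to\infty$ we have $g=O(1/\lambda)$ and
\[
dg=\Big(\cos^2\lambda y_j-\sin^2\lambda y_j+\frac2\delta(z-\varphi)\sin\lambda y_j\Big)\,b\,dy_j+O(1/\lambda).
\]
Where $z=\varphi'$, the expression in parentheses equals $1$.
\end{proof}

\section{Integrating a path of monomorphisms near a graph}\label{a:dir}

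As in \cite[Section 4.4]{EM} and \cite{RS}, we follow the path in short steps, each of which is graphical over the previous embedding.

\begin{proof}[Proof of Lemma \ref{lem:dir}]
\textbf{Step 1: A path with edges of rank one.}
We first arrange that, near $Z$,
\begin{equation}\label{eq:broken}
F_t=df+\sum_{j=1}^k\kappa_j(t)\,\ell_j\otimes v_j,\qquad v_j\notin\im\Big(df+\sum_{i<j}\ell_i\otimes v_i\Big).
\end{equation}
Here the $\ell_j$ are one-forms vanishing off the support, the $v_j$ are $\R^q$-valued functions, and the $\kappa_j$ rise from $0$ to $1$ one after another.

Since $W$ is contractible and $q>d$, there is a family of unit vector fields $\nu_t$ orthogonal to $\im F_t$. Let $\epsilon_1,\dots,\epsilon_q$ be the standard basis of $\R^q$. For consecutive points $t<t'$ of a fine subdivision of $[0,1]$, write
\[
F_{t'}-F_t=\sum_i\sigma_i\otimes\epsilon_i=\sum_i\big(\sigma_i\otimes(2\nu_t+\epsilon_i)-\sigma_i\otimes2\nu_t\big).
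\]
The forms $\sigma_i$ are uniformly small on a compact neighborhood of $Z$. The vectors on the right have length at most $3$ and distance at least $1$ from $\im F_t$. Adding the terms one at a time therefore gives a path of the form \eqref{eq:broken}, with the same ends as $F_t$ and uniformly close to it. We pass to this path by linear interpolation, cut off near $Z$.

\smallskip
\textbf{Step 2: Removing the first edge.}
Write $\kappa,\ell,v$ for $\kappa_1,\ell_1,v_1$. Let $\chi$ be a cutoff function equal to $1$ near $Z$, with compact support in the open set where \eqref{eq:broken} holds. Lemma \ref{lem:hol}, applied to $\chi\ell$, gives $g$ and $Z'$. Cutting off $dg-\chi\ell$ very near $Z'$, we get a $C^0$-small form $\mu$ that equals $dg-\ell$ near $Z'$. Set
\[
f^s=f+s\,g\,v,\qquad F^s_t=F_t+s\,g\,dv+s\big((1-\kappa(t))\,dg+\kappa(t)\,\mu\big)\otimes v .
\]
Since $v$ is nowhere tangent to $f$ and $g$ is small, each $f^s$ is an embedding, and $F^s_0=df^s$. Until $\kappa$ reaches $1$, the map $F_t^s$ agrees modulo $v$ with $df+s\,g\,dv$, which is injective modulo $v$. From then on $F^s_t$ is $C^0$-close to $F_t$. So $(f^s,F_t^s)$ is a homotopy of formal embeddings that changes $f$ and $F_1$ arbitrarily little. It is stationary off $\supp\chi\ell$.

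Near $Z'$ we now have
\[
F^1_t=df^1+\sum_{j\geq2}\kappa_j(t)\,\ell_j\otimes v_j,
\]
and $df^1$ is close to $df+\ell\otimes v$ there. This is \eqref{eq:broken} with one term fewer. After $k$ such steps the path is constant near the last graph.
\end{proof}

\end{document}
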